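# On the edge eigenvalues of a planar Dirac operator: an oscillation theorem and level repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues that a boundary creates in the mass gap of a two-dimensional Dirac operator. In a simply connected domain, with arbitrary electric and magnetic fields, we prove that all of them are simple. Their eigenfunctions have no zero on the boundary, and the winding numbers of successive eigenfunctions are consecutive integers. In a domain of large size $R$, the level spacing is of exact order $1/R$, uniformly over all bounded disorder that leaves the gap open.

## I. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with smooth boundary. The low energy states of a Chern insulator occupying $\Omega$ are modelled by the Dirac operator

$$\mathcal D=\sigma\cdot(-i\nabla-A)-M\sigma_3+V. \tag{1.1}$$

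Here $\sigma=(\sigma_1,\sigma_2)$ and $\sigma_3$ are the Pauli matrices. The magnetic potential $A$, the mass $-M$ and the electric potential $V$ are real and smooth in $\overline\Omega$, and $B=\operatorname{curl}A$. We identify vectors with complex numbers and denote by $\nu$ the outward unit normal. The domain of $\mathcal D$ consists of the spinors $\psi\in H^1(\Omega;\mathbb C^2)$ such that

$$\psi_2=i\gamma\,\nu\,\psi_1\quad\text{on }\partial\Omega, \tag{1.2}$$

where $\gamma$ is a smooth positive function. The case $\gamma=1$ is the infinite mass condition of Berry and Mondragon [1]. The boundary problem is elliptic, $\mathcal D$ is self-adjoint with compact resolvent [2], and its eigenfunctions are smooth in $\overline\Omega$.

We are concerned with the mass gap

$$\mathcal G=\{E\in\mathbb R;\ |E-V(x)|<M(x)\ \text{for all }x\in\overline\Omega\}.$$

The eigenvalues in $\mathcal G$ are called edge eigenvalues. Physically, they belong to a single wave that runs along $\partial\Omega$ and cannot be reflected. This picture predicts that they behave like the eigenvalues of a first order operator on a circle. They should be simple, labelled by a winding number, and well separated, whatever the disorder. The problem is to decide whether this is true of the two-dimensional operator itself. The usual tools do not decide it. The operator is not semi-bounded, its eigenfunctions have no nodal domains, and a magnetic field can produce arbitrarily large multiplicities even for Schrödinger operators [3].

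The earlier results known to us are asymptotic, topological or perturbative. For constant $M\to+\infty$ and no fields, Arrizabalaga, Le Treust and Raymond [4] and Moroianu, Ourmières-Bonafos and Pankrashkin [5] obtained effective boundary operators. In a simply connected planar domain, [5] implies that any fixed eigenvalue is simple once $M$ is large enough. Prokhorova [6] computed the spectral flow of planar Dirac operators, which counts eigenvalues but does not separate them. For the Landau Hamiltonian with weak disorder, edge states were studied by positive commutators in [7, 8], and Macris [9] obtained their level spacing on a cylinder. We know of no bound on the multiplicity of edge eigenvalues at finite mass in a general domain.

Our results confirm the physical picture with no smallness assumption.

**Theorem I.1.** *Suppose that $\partial\Omega$ has $N$ connected components. Then every eigenvalue of $\mathcal D$ in $\mathcal G$ has multiplicity at most $N$. For each associated eigenfunction, there is a component of $\partial\Omega$ on which it has no zero.*

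Double eigenvalues do occur in an annulus (Remark II.2). When $\Omega$ is simply connected, Theorem I.1 and (1.2) allow us to define the *winding number* of an edge eigenvalue. It is the degree of $\psi_1/|\psi_1|$ along the positively oriented boundary.

**Theorem I.2.** *Suppose that $\Omega$ is simply connected, and let $E_1<\dots<E_r$ be the eigenvalues of $\mathcal D$ in $\mathcal G$. They are simple, and their winding numbers satisfy*

$$n_{j+1}=n_j+1,\qquad 1\le j<r.$$

*If moreover $A=0$, $V=0$, $\gamma=1$ and $M>0$, then $0$ is not an eigenvalue, and the $k$-th positive eigenvalue in $\mathcal G$ has winding number $k-1$.*

This is an analogue of Sturm's oscillation theorem. In particular, edge eigenvalues never cross when the domain or the fields vary. The next statement shows that a magnetic field moves all of them in the same direction.

**Theorem I.3.** *Suppose that $\Omega$ is simply connected. Replace $A$ by $A+tA'$, where $A'$ is smooth and $\operatorname{curl}A'$ is nonnegative and not identically zero. Then every eigenvalue is analytic in $t$, with strictly negative derivative, as long as it stays in $\mathcal G$.*

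Finally we make the simplicity quantitative in the dilated domains $\Omega_R=R\,\Omega$. We write $d(x)$ for the distance to the boundary.

**Theorem I.4.** *Let $\Omega$ be simply connected, $\gamma=1$ and $K,\delta>0$. There exist $R_0,C>0$, depending only on $\Omega$, $K$ and $\delta$, with the following property. Let $R\ge R_0$ and let $\mathcal D$ be the operator (1.1) in $\Omega_R$, with $|B|,|M|,|V|\le K$. Let $E$ be an eigenvalue such that $|E-V|\le M-\delta$ in $\Omega_R$, with normalized eigenfunction $\psi$. Then*

$$|\psi|^2\le \frac CR\,e^{-\delta d/2}\ \text{ in }\Omega_R,\qquad |\psi|^2\ge\frac1{CR}\ \text{ on }\partial\Omega_R. \tag{1.3}$$

*Moreover, the nearest eigenvalues $E_-<E<E_+$ satisfy*

$$\frac1{CR}\le |E_\pm-E|\le\frac CR. \tag{1.4}$$

No derivative of $B$, $M$ or $V$ enters the constants, and $\delta$ may be arbitrarily small compared with $K$. The theorem therefore applies to every realization of a strong disorder that keeps the gap open.

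The proofs rest on the stream function of the Dirac current, which is subharmonic at energies in $\mathcal G$. The closest earlier result lies in function theory. Fisher and Micchelli [10] proved that the singular values of a restriction operator on the Hardy space of the disk are simple, and they counted the zeros of the singular functions. Gustafsson, Putinar and Shapiro [11] treated such problems by balayage. Their setting corresponds formally to $A=0$ and $E\equiv V+M$, where $\psi_1$ is holomorphic. Primitives of quadratic expressions in a spinor are also familiar from the Weierstrass representation of surfaces and from Smirnov's work on the Ising model [12].

In Section II we introduce the stream function, prove Theorem I.1, and study two models, the disk and the half-plane. In Section III we deform the general problem to the disk and prove Theorems I.2 and I.3. Sections IV and V contain the proofs of (1.3) and (1.4). The changes of variables are collected in the appendix.

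## II. The stream function and the model problems

### A. A first order system

With $A=A_1+iA_2$, put

$$D_+=2\partial_{\bar z}-iA,\qquad D_-=2\partial_z-i\bar A.$$

We write every spinor as $\psi=(u,iv)$. The equation $\mathcal D\psi=E\psi$ with the condition (1.2) becomes

$$D_+u=\alpha v,\quad D_-v=\beta u\ \text{ in }\Omega,\qquad v=\gamma\nu u\ \text{ on }\partial\Omega, \tag{2.1}$$

where

$$\alpha=M+V-E,\qquad\beta=M-V+E. \tag{2.2}$$

Thus $E\in\mathcal G$ if and only if $\alpha$ and $\beta$ are positive in $\overline\Omega$.

To a spinor we attach the gauge invariant vector field $Z=v\bar u$. The Dirac current $j=\psi^*\sigma\psi$ equals $2iZ$. For any smooth spinor,

$$2|Z|\le|\psi|^2,\qquad \operatorname{div}Z+i\operatorname{curl}Z=2\partial_zZ=(D_-v)\,\bar u+v\,\overline{D_+u}. \tag{2.3}$$

**Lemma II.1.** *Let $\alpha,\beta,\gamma$ be smooth and positive, and let $(u,v)\neq0$ solve (2.1). Then $Z=\nabla p$, where $p\in C^\infty(\overline\Omega;\mathbb R)$ is constant on each component of $\partial\Omega$ and*

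$$\Delta p=\beta|u|^2+\alpha|v|^2. \tag{2.4}$$

*There is a component of $\partial\Omega$ on which $u$ has no zero. If $\Omega$ is simply connected and $p$ is normalized to vanish on $\partial\Omega$, then $p<0$ in $\Omega$.*

**Proof.** By (2.1), the last expression in (2.3) equals $\beta|u|^2+\alpha|v|^2$, which is real. Hence $\operatorname{curl}Z=0$. On the boundary $Z=\gamma|u|^2\nu$, so the circulation of $Z$ along each boundary component is zero. These components generate the first homology of $\Omega$. Therefore $Z=\nabla p$, the function $p$ is constant on each component, and (2.4) holds.

By (2.4), $p$ is subharmonic and not constant. Its maximum is attained only on the boundary, and hence on a whole component $\Gamma$. Hopf's lemma applies at every point of $\Gamma$ and gives $\gamma|u|^2=\partial_\nu p>0$ there. $\square$

**Proof of Theorem I.1.** The second assertion is contained in Lemma II.1. Choose one point on each component of $\partial\Omega$. An eigenspace of dimension larger than $N$ would contain a nonzero element whose first component vanishes at all these points. This contradicts the lemma. $\square$

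**Remark II.2.** Consider the annulus $e^{-L}<r<e^L$, where

$$2L=\int_{-1}^1\frac{d\zeta}{3-\zeta-\zeta^2}.$$

Take $A=0$, $\gamma=1$, $M=2/r$, $V=-1/r$ and $E=0\in\mathcal G$. For $u=r^{-1/2}F(t)e^{in\theta}$ and $v=r^{-1/2}G(t)e^{i(n+1)\theta}$, with $t=\log r$, the system (2.1) reads

$$F'-(n+\tfrac12)F=G,\qquad G'+(n+\tfrac12)G=3F,\qquad G(\pm L)=\pm F(\pm L).$$

When $n=0$, the quotient $\zeta=G/F$ obeys $\zeta'=3-\zeta-\zeta^2$, so a solution exists by the choice of $L$. The pair $(F(-t),-G(-t))$ is then a solution for $n=-1$. Thus $0$ is a double eigenvalue.

### B. The disk

Under a deformation, eigenvalues may enter or leave $\mathcal G$. We therefore use another spectral parameter, for which the signs of the coefficients never change. For smooth positive $\alpha,\beta$ and $\xi\in\mathbb R$, let

$$T(\xi)=\sigma\cdot(-i\nabla-A)+\begin{pmatrix}-e^{-\xi}\beta&0\\0&e^{\xi}\alpha\end{pmatrix}, \tag{2.5}$$

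with the same domain as $\mathcal D$. Its kernel consists of the solutions of (2.1) with coefficients $e^\xi\alpha$ and $e^{-\xi}\beta$. We call $\xi$ a *characteristic value* if this kernel is not trivial.

If $\Omega$ is simply connected, Lemma II.1 shows, as above, that the kernel is then one-dimensional and that $u$ has no zero on $\partial\Omega$. So each characteristic value has a winding number.

**Lemma II.3.** *Let $\Omega$ be the unit disk, $A=0$ and $\alpha=\beta=\gamma=1$. The characteristic values form a strictly decreasing sequence $(\xi_n)_{n\in\mathbb Z}$ which tends to $\mp\infty$ as $n\to\pm\infty$. The winding number of $\xi_n$ is $n$.*

**Proof.** The system gives $\Delta u=u$ and splits into Fourier modes. With $I_n$ the modified Bessel functions, the regular solutions are

$$u=I_n(r)e^{in\theta},\qquad v=e^{-\xi}I_{n+1}(r)e^{i(n+1)\theta}.$$

The boundary condition is $e^\xi=q_n$, where $q_n=I_{n+1}(1)/I_n(1)>0$. The Bessel recurrence reads $1/q_n=2(n+1)+q_{n+1}$. For $n\ge0$ it gives first $q_n<\frac12$, and then

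$$2n+2<1/q_n<2n+3.$$

Since $I_{-n}=I_n$, we also have $q_{-n-1}=1/q_n$. The lemma follows with $\xi_n=\log q_n$. $\square$

### C. The half-plane

Let $\Pi=\mathbb R\times\mathbb R_+$ and $\nu=(0,-1)$. The next lemma describes the local limits of edge states in large domains.

**Lemma II.4.** *Let $\eta>0$. Let a vector field $Z$ and a function $\rho$ be continuous in $\overline\Pi$ and satisfy*

$$\operatorname{curl}Z=0,\qquad\operatorname{div}Z\ge\eta\rho,\qquad 2|Z|\le\rho\le Ce^{-\eta x_2}\quad\text{in }\Pi,$$

*the derivatives being distributional. Suppose that $Z=\frac12\rho\,\nu$ on $\partial\Pi$, and put $J=\int_0^\infty Z(0,t)\cdot\nu\,dt$. Then either $\rho\equiv0$ and $J=0$, or $\rho(0)>0$ and $J>0$.*

**Proof.** If $\rho\equiv0$, then $Z\equiv0$. Suppose that $\rho\not\equiv0$. We have $Z=\nabla p$ with $p\in C^1(\overline\Pi)$ and $p=0$ on $\partial\Pi$. Integration along vertical lines shows that $p$ is bounded and that

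$$p(0,t)=-J+\mathcal O(e^{-\eta t}). \tag{2.6}$$

As $p$ is bounded and subharmonic, the Phragmén–Lindelöf principle gives $p\le0$. It is not identically zero, so $p<0$ in $\Pi$. Hopf's lemma gives $\frac12\rho=\partial_\nu p>0$ at every point of $\partial\Pi$.

It follows that $p\le-cx_2$ on the half-circle $|x|=1$, for some $c>0$. The function $p+cx_2/|x|^2$ is bounded and subharmonic in $\Pi\cap\{|x|>1\}$ and nonpositive on the boundary of this set. It is therefore nonpositive throughout, and $p(0,t)\le-c/t$ for $t\ge1$. Comparison with (2.6) yields $J>0$. $\square$

## III. Proof of Theorems I.2 and I.3

In this section $\Omega$ is simply connected.

**Proposition III.1.** *For all smooth $A$ and all smooth positive $\alpha,\beta,\gamma$, the characteristic values of (2.5) have the properties stated in Lemma II.3. If $A,\alpha,\beta$ depend affinely on a parameter $t$, then each $\xi=\xi_n$ is a smooth function of $t$, and*

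$$\dot\xi\int_\Omega\big(e^{-\xi}\beta|u|^2+e^{\xi}\alpha|v|^2\big)\,dx=\int_\Omega\big(e^{-\xi}\dot\beta|u|^2-e^{\xi}\dot\alpha|v|^2+\dot A\cdot j\big)\,dx. \tag{3.1}$$

**Proof.** Consider an affine family, with $t$ in a compact interval on which $\alpha$ and $\beta$ stay positive. The operators $T(t,\xi)$ have a common domain and differ by bounded operators that depend smoothly on $(t,\xi)$. Invertibility is an open condition, so the set

$$\Sigma=\{(t,\xi);\ \ker T(t,\xi)\ne\{0\}\}$$

is closed.

*Local structure of $\Sigma$.* At a point of $\Sigma$, zero is a simple isolated eigenvalue. By perturbation theory [13], near this point $T(t,\xi)$ has exactly one eigenvalue $e(t,\xi)$ close to zero. This eigenvalue is smooth, and a normalized eigenfunction can be chosen smooth with values in $H^1$. The Feynman–Hellmann formula gives

$$\partial_\xi e=\int_\Omega\big(e^{-\xi}\beta|u|^2+e^\xi\alpha|v|^2\big)\,dx>0,$$

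while $-\partial_te$ is the right hand side of (3.1). By the implicit function theorem, $\Sigma$ is locally a smooth graph over $t$, with slope given by (3.1).

By the elliptic estimate, the eigenfunction is also continuous with values in $H^2\subset C(\overline\Omega)$. Along the graph its first component has no boundary zero. Hence the winding number is locally constant on $\Sigma$.

*A uniform bound on the slope.* We have

$$|j|=2|u||v|\le(\alpha\beta)^{-1/2}\big(e^{-\xi}\beta|u|^2+e^\xi\alpha|v|^2\big).$$

Thus (3.1) implies

$$|\dot\xi|\le\|\dot\alpha/\alpha\|_\infty+\|\dot\beta/\beta\|_\infty+\big\|\dot A/\sqrt{\alpha\beta}\big\|_\infty. \tag{3.2}$$

This bound does not depend on $\xi$.

*Continuation.* By (3.2), a graph contained in $\Sigma$ has finite limits at the ends of its interval of definition. The limit points lie in $\Sigma$, so the graph can be continued through them. Consequently $\Sigma$ is a disjoint union of graphs defined on the whole parameter interval. These graphs give an increasing bijection between the characteristic values at any two values of $t$. The bijection preserves winding numbers and moves all points by a uniformly bounded amount.

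By Lemma A.1, it suffices to prove the first assertion when $\Omega$ is the unit disk and $\gamma=1$. We apply the preceding argument to

$$(tA,\ 1-t+t\alpha,\ 1-t+t\beta),\qquad 0\le t\le1,$$

and use Lemma II.3 at $t=0$. This proves the first assertion. For a general affine family the graphs are then those of the functions $\xi_n$, which proves the second. $\square$

**Proof of Theorem I.2.** Simplicity follows from Theorem I.1. For $E\in\mathcal G$, let $\xi_n(E)$ be the characteristic values for the coefficients (2.2). Since $T(0)=\mathcal D-E$, the number $E$ is an eigenvalue with winding number $n$ if and only if $\xi_n(E)=0$. Formula (3.1), with $\dot\beta=1$ and $\dot\alpha=-1$, shows that $\xi_n'(E)>0$.

Let $E<E'$ be consecutive eigenvalues in $\mathcal G$, with winding numbers $n$ and $n'$. Then

$$\xi_{n'}(E)<\xi_{n'}(E')=0=\xi_n(E),$$

so $n'>n$. If $n'>n+1$, we would have $\xi_{n+1}(E)<0<\xi_{n+1}(E')$, and there would be an eigenvalue between $E$ and $E'$. Hence $n'=n+1$.

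Suppose now that $A=0$, $V=0$, $\gamma=1$ and $M>0$. At $E=0$ we have $\alpha=\beta=M$. The map $(u,v)\mapsto(\bar v,\bar u)$ sends $\ker T(\xi)$ onto $\ker T(-\xi)$. Since $\nu$ has degree one, it changes the winding number $n$ into $-n-1$. Therefore $\xi_{-1}(0)=-\xi_0(0)$, and the strict ordering gives

$$\xi_0(0)<0<\xi_{-1}(0).$$

In particular $0$ is not an eigenvalue. Let $E$ be the first positive eigenvalue in $\mathcal G$, with winding number $n$. Then $\xi_n(0)<0$, so $n\ge0$. If $n>0$, then $\xi_0(0)<0<\xi_0(E)$, which produces a smaller positive eigenvalue. Thus $n=0$, and the first part completes the proof. $\square$

**Proof of Theorem I.3.** A simple eigenvalue is analytic in $t$. Let $p$ be the stream function of a normalized eigenfunction, with $p=0$ on $\partial\Omega$. Since $j=2(-\partial_2p,\partial_1p)$, an integration by parts gives

$$\frac{dE}{dt}=-\int_\Omega A'\cdot j\,dx=2\int_\Omega p\,\operatorname{curl}A'\,dx.$$

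This is negative because $p<0$ in $\Omega$. $\square$

**Remark III.2.** The argument also covers a scalar problem. Let $W$ be smooth and real and let $\tau=i\nu$. Consider the magnetic Schrödinger equation with a chiral Robin condition,

$$(-i\nabla-A)^2u+Wu=\lambda u,\qquad \nu\cdot(\nabla-iA)u+i\,\tau\cdot(\nabla-iA)u=\gamma u\ \text{ on }\partial\Omega.$$

Since $D_-D_+=(\nabla-iA)^2+B$, this is (2.1) with $\alpha=1$ and $\beta=B+W-\lambda$. All eigenvalues $\lambda<\min(B+W)$ are therefore simple. By the proof of Theorem I.2, now with $\dot\beta=-1$ and $\dot\alpha=0$, the winding number drops by one from each of them to the next.

## IV. Distribution of the edge states along the boundary

From now on we work under the hypotheses of Theorem I.4, with $R$ large. Constants depend only on $\Omega$, $K$ and $\delta$. Put $\eta=\delta/2$ and call an eigenvalue *admissible* if $|E-V|\le M-\eta$ in $\Omega_R$. The coefficients (2.2) then lie in $[\eta,2K]$.

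**Lemma IV.1.** *For each $x\in\overline{\Omega_R}$ there is a gauge in which every eigenfunction $\psi$ with admissible eigenvalue satisfies*

$$\|\psi\|_{C^{1/2}(\overline{\Omega_R}\cap D(x,1))}\le C\|\psi\|_{L^2(\Omega_R\cap D(x,2))}. \tag{4.1}$$

*Moreover,*

$$|\psi(x)|^2\le C\|\psi\|_\infty^2\,e^{-\eta d(x)}. \tag{4.2}$$

**Proof.** Extend $B$ to a smooth function on $\mathbb R^2$ bounded by $2K$. As $\Omega_R$ is simply connected, we may pass to the Poincaré gauge centered at $x$, in which $|A(y)|\le K|y-x|$. By (2.1),

$$|\partial_{\bar z}u|+|\partial_zv|\le C|\psi|\quad\text{in }\Omega_R\cap D(x,2).$$

We use the local $L^q$ estimate of Agmon, Douglis and Nirenberg [14] for the elliptic system $(\partial_{\bar z}u,\partial_zv)$ with boundary condition $v=\nu u$. For $1<q<\infty$, it bounds the $W^{1,q}$ norm of $\psi$ in $\Omega_R\cap D(x,r)$ by the $L^q$ norms of $\partial_{\bar z}u$, $\partial_zv$ and $\psi$ in $\Omega_R\cap D(x,r')$, where $r<r'$. The constants are uniform because the boundaries $\partial\Omega_R$ are uniformly smooth. Taking $q=2$ and then $q=4$, we get (4.1) from the Sobolev embeddings.

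For (4.2) we may assume that $d=d(x)\ge2$. Let $m(r)=\int_{D(x,r)}|\psi|^2$ for $r\le d$. By (2.3), (2.4) and the divergence theorem,

$$\eta\,m(r)\le\int_{D(x,r)}\operatorname{div}Z\le\tfrac12m'(r).$$

Hence $m(2)\le e^{-2\eta(d-2)}\pi d^2\|\psi\|_\infty^2$, and (4.1) gives (4.2). $\square$

Put $\ell=\sqrt R$. For a spinor $\phi$ with associated field $Z$, and for $y\in\partial\Omega_R$, define

$$J_\phi(y)=\int_0^\ell Z\big(y-t\nu(y)\big)\cdot\nu(y)\,dt.$$

This is half of the current through the normal segment at $y$. The next proposition is stated for sums of two eigenfunctions, as needed in Section V.

**Proposition IV.2.** *Consider a sequence of operators with $R_k\to\infty$. Let $\phi_k=\psi_k+\psi_k'$, where $\psi_k$ and $\psi_k'$ belong to the eigenspaces of admissible eigenvalues $E_k$ and $E_k'$. Suppose that*

$$R_k|E_k'-E_k|\to0,\qquad\sup_k\big(\|\psi_k\|_\infty+\|\psi_k'\|_\infty\big)<\infty,\qquad\inf_k\|\phi_k\|_\infty>0.$$

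*Then*

$$\liminf_{k\to\infty}\ \min_{\partial\Omega_{R_k}}J_{\phi_k}>0,\qquad\liminf_{k\to\infty}\ \min_{\partial\Omega_{R_k}}|\phi_k|>0. \tag{4.3}$$

**Proof.** It suffices to show that every subsequence has a further subsequence satisfying (4.3). In this proof, constants may also depend on the bounds in the hypothesis. We omit the index $k$ where possible.

*The current is almost constant.* Write $\phi=(u,iv)$, $\psi'=(u',iv')$ and $\varepsilon=E'-E$, and let $\alpha,\beta$ correspond to $E$. Then $D_+u=\alpha v-\varepsilon v'$ and $D_-v=\beta u+\varepsilon u'$. By (2.3) and (4.2),

$$\operatorname{div}Z+i\operatorname{curl}Z=\beta|u|^2+\alpha|v|^2+\mathcal O\big(|\varepsilon|e^{-\eta d}\big). \tag{4.4}$$

Apply Stokes' formula in the part of $\{d<\ell\}$ lying between the normal segments at two boundary points $y$ and $y'$. The field $Z$ is normal on $\partial\Omega_R$, so by (A.1),

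$$|J_\phi(y)-J_\phi(y')|\le\int_{\Omega_R}|\operatorname{curl}Z|+\int_{\{d=\ell\}}|Z|\le CR|\varepsilon|+CRe^{-\eta\ell}.$$

The right hand side tends to zero, and $J_\phi$ is bounded by (4.2). Along a subsequence, $J_{\phi_k}$ therefore converges uniformly to a constant $J$.

*Local limits.* Let $y_k\in\partial\Omega_{R_k}$ be arbitrary. Apply the rigid motion that takes $y_k$ to $0$ and $\nu(y_k)$ to $(0,-1)$. The domains converge locally to $\Pi$. By (4.1), the gauge invariant quantities $Z_k$ and $\rho_k=|\phi_k|^2$ are uniformly Hölder continuous up to the boundary. A subsequence thus converges locally uniformly to a pair $(Z,\rho)$ on $\overline\Pi$.

By (2.3), (4.2), (4.4) and the boundary condition, this pair satisfies the hypotheses of Lemma II.4. By dominated convergence, its integral $\int_0^\infty Z(0,t)\cdot\nu\,dt$ equals $J$, whatever the choice of $y_k$.

*Two choices of base point.* By (4.2), a point where $|\phi_k|$ is maximal stays at bounded distance from the boundary. Choose $y_k$ to be the nearest boundary point. The limit $\rho$ is then not identically zero, and Lemma II.4 gives $J>0$.

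Next choose $y_k$ to minimize $|\phi_k|$ on the boundary. Since $J>0$, Lemma II.4 gives $\rho(0)>0$ for the new limit. This proves (4.3). $\square$

**Proof of (1.3).** Argue by contradiction and apply Proposition IV.2 with $\psi_k'=0$, $E_k'=E_k$ and $\|\psi_k\|_\infty=1$. We obtain $c,R_0>0$ such that, for $R\ge R_0$, every eigenfunction with admissible eigenvalue satisfies

$$J_\psi\ge c\|\psi\|_\infty^2,\qquad|\psi|^2\ge c\|\psi\|_\infty^2\quad\text{on }\partial\Omega_R. \tag{4.5}$$

Let $\|\psi\|_{L^2}=1$. By (4.2) and (A.1), we have $1\le CR\|\psi\|_\infty^2$. Conversely, the Jacobian of the boundary coordinates is at least $\frac12$ in $\{d<\ell\}$, and $|\psi|^2\ge2|Z|$. Hence

$$1\ge\int_{\partial\Omega_R}J_\psi\,ds\ge c\,|\partial\Omega|\,R\,\|\psi\|_\infty^2.$$

Thus $R\|\psi\|_\infty^2$ is bounded above and below by positive constants. Now (1.3) follows from (4.2) and (4.5), for every admissible eigenvalue. With a new constant $c>0$, we have also shown that

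$$J_\psi\ge c/R\quad\text{on }\partial\Omega_R. \tag{4.6}$$

$\square$

## V. Level spacing

### A. Upper bound

Let $(s,t)$ be the boundary coordinates of the appendix and let $\vartheta=2\pi s/|\partial\Omega_R|$. Let $\chi$ be a fixed smooth cut-off function of $t/\ell$, equal to $1$ for $t\le\ell/2$ and to $0$ for $t\ge\ell$. The trial spinors

$$\phi_\pm=\chi\,e^{\pm i\vartheta}\psi$$

satisfy (1.2), and

$$(\mathcal D-E)\phi_\pm=e^{\pm i\vartheta}\big(\pm\chi\,\sigma\cdot\nabla\vartheta-i\,\sigma\cdot\nabla\chi\big)\psi.$$

Since $|\nabla\vartheta|\le C/R$, the decay in (1.3) gives $\|(\mathcal D-E)\phi_\pm\|^2\le C_1R^{-2}$.

Next, $j\cdot\tau=2Z\cdot\nu$, and the Jacobian cancels the factor $(1-t\kappa)^{-1}$ in $\nabla\vartheta$. Using (1.3) and (4.6), we get for large $R$

$$\pm\langle\phi_\pm,(\mathcal D-E)\phi_\pm\rangle=\frac{4\pi}{|\partial\Omega_R|}\int_{\partial\Omega_R}J_\psi\,ds+\mathcal O\big(e^{-\eta\ell/2}\big)\ge\frac{c_1}R.$$

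With $a=2C_1/(c_1R)$, it follows that

$$\|(\mathcal D-E)\phi_\pm\|^2\mp a\,\langle\phi_\pm,(\mathcal D-E)\phi_\pm\rangle<0.$$

The polynomial $X(X\mp a)$ is negative only between $0$ and $\pm a$. By the spectral theorem, $\mathcal D$ has an eigenvalue in each of the open intervals $(E,E+a)$ and $(E-a,E)$.

### B. Lower bound

Suppose that the lower bound in (1.4) fails. Then there are operators with $R_k\to\infty$ and eigenvalues $E_k\ne E_k'$ such that $|E_k-V|\le M-\delta$ and $R_k|E_k'-E_k|\to0$. Both eigenvalues are admissible for large $k$. Let $\psi_k$ and $\psi_k'$ be associated orthonormal eigenfunctions.

Fix $y_k\in\partial\Omega_{R_k}$. Choose $a_k,a_k'\in\mathbb C$ with $|a_k|^2+|a_k'|^2=1$ so that the first component of

$$\phi_k=\sqrt{R_k}\,\big(a_k\psi_k+a_k'\psi_k'\big)$$

vanishes at $y_k$. By (1.2), $\phi_k(y_k)=0$.

By (1.3), both summands of $\phi_k$ are bounded by $Ce^{-\eta d/2}$. Using (A.1), we find

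$$R_k=\|\phi_k\|_{L^2}^2\le CR_k\|\phi_k\|_\infty.$$

All the hypotheses of Proposition IV.2 hold, and (4.3) contradicts $\phi_k(y_k)=0$. This completes the proof of Theorem I.4. $\square$

## VI. Conclusion

Throughout the mass gap, the spectrum of a Dirac operator in a simply connected planar domain has the structure expected of a single chiral channel. The eigenvalues are simple, they carry consecutive winding numbers, and they move monotonically with the magnetic field. In a large sample they repel each other at the scale of their mean spacing.

The method needs the pointwise inequality $|E-V|<M$. It says nothing about energies outside $\mathcal G$, and in particular about mobility gaps. It does not cover a mass that changes sign, nor the Landau Hamiltonian with Dirichlet or Neumann condition.

## Appendix A. Changes of variables

**Lemma A.1.** *Let $\Omega$ be simply connected. For any data $(A,\alpha,\beta,\gamma)$ as in Proposition III.1, there are such data on the unit disk, with $\gamma=1$, that have the same characteristic values and the same winding numbers.*

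**Proof.** Let $F$ map the unit disk conformally onto $\Omega$. By the Kellogg–Warschawski theorem, $F$ is smooth up to the boundary and $F'\neq0$ on the closed disk. Put

$$\tilde u=u\circ F,\qquad\tilde v=\overline{F'}\,(v\circ F),\qquad\tilde A=\overline{F'}\,(A\circ F).$$

The outward normal to $\Omega$ at $F(z)$ is $zF'/|F'|$. By the chain rule, (2.1) becomes the same system on the disk, with

$$\tilde\alpha=\alpha\circ F,\qquad\tilde\beta=|F'|^2(\beta\circ F),\qquad\tilde\gamma=|F'|\,(\gamma\circ F).$$

Now take a smooth real function $w$ with $e^{2w}=\tilde\gamma$ on the circle. The pair $(e^w\tilde u,e^{-w}\tilde v)$ solves (2.1) with data

$$\big(\tilde A-2i\,\partial_{\bar z}w,\ e^{2w}\tilde\alpha,\ e^{-2w}\tilde\beta,\ 1\big).$$

Both transformations are invertible and preserve the winding number of $u$. They also commute with the substitution $(\alpha,\beta)\mapsto(e^\xi\alpha,e^{-\xi}\beta)$. $\square$

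We finally fix the coordinates near $\partial\Omega_R$. Let $y(s)$ be the positively oriented arclength parametrization, with tangent $\tau=i\nu$ and curvature $\kappa=\mathcal O(1/R)$. There is $t_0>0$, depending only on $\Omega$, such that

$$(s,t)\mapsto y(s)-t\nu(s),\qquad0\le t<t_0R,$$

is a diffeomorphism onto $\{d<t_0R\}$. In these coordinates,

$$d=t,\qquad dx=(1-t\kappa)\,ds\,dt,\qquad\nabla s=(1-t\kappa)^{-1}\tau.$$

The rest of $\Omega_R$ has area $\mathcal O(R^2)$. Consequently, for each $c>0$,

$$\int_{\Omega_R}e^{-c\,d(x)}\,dx\le C_c\,R. \tag{A.1}$$
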